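# Kac's spectral gap and the relaxation of reversible quadratic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac proposed to deduce the relaxation of a Boltzmann-type equation from the spectral gap of its $N$-particle approximation. We show that this deduction is valid for every reversible quadratic system on a finite space. A gap uniform in $N$, near a given value of the conserved quantities, implies exponential entropy decay for the nonlinear equation and a logarithmic Sobolev inequality uniform in $N$. The losses are polynomial in one-particle parameters, which are typically polylogarithmic in the number of states. Up to such losses, nonlinear entropy decay is equivalent to a spectral gap on small sets, and it can be verified at a single value of $N$. As an application, crossover on subsets of fixed size converges in polynomial time to the maximum entropy law with the initial inclusion probabilities.

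## 1. Introduction

Reversible quadratic systems are finite-state counterparts of the spatially homogeneous Boltzmann equation [24, 10]. They include recombination models, discrete velocity gases and nonlinear spin dynamics. Their speed of convergence has been a central question since the work of Rabinovich, Sinclair and Wigderson [24]. For a linear reversible chain, relative entropy decays at a rate at least of the order of the spectral gap divided by $\log(1/\pi_{\min})$. To our knowledge, no general bound of this kind is available in the nonlinear case.

Kac [20] suggested where to look for one. He approximated the nonlinear equation by a linear process with $N$ particles, and hoped that a spectral gap uniform in $N$ would control the limit. The gap of his model was established in [19, 12]. However, chaotic data have $L^2$ norm exponentially large in $N$, and the gap came to be regarded as inadequate for this purpose [11, 15, 22]. Attention moved to entropy inequalities uniform in $N$. Caputo and Parisi [9] proved one for recombinations, and further models were treated in [8, 1], each by methods specific to the model.

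We prove that on finite spaces the gap does suffice, and we identify the weaker spectral property that is also necessary. The starting point is to test the gap on the *square root* of a chaotic density, whose norm is one. The number of particles is kept finite and is tuned to the distance from equilibrium.

### 1.1. The nonlinear equation

Let $\Omega$ be a finite set with at least two points, and let $\mu$ be a positive probability on $\Omega$. Let $Q$ be a Markov kernel on $\Omega^2$ that is reversible for $\mu\otimes\mu$ and satisfies $Q(\sigma,\sigma';\tau,\tau')=Q(\sigma',\sigma;\tau',\tau)$. The associated quadratic system is

$$\frac{d}{dt}p_t(\tau)=\sum_{\sigma,\sigma',\tau'}p_t(\sigma)p_t(\sigma')Q(\sigma,\sigma';\tau,\tau')-p_t(\tau),\qquad p_0=p.\tag{1.1}$$

Let $T:\Omega\to\mathbb Z^d$, $d\ge0$, be conserved by collisions, so that $T(\sigma)+T(\sigma')=T(\tau)+T(\tau')$ whenever $Q(\sigma,\sigma';\tau,\tau')>0$. After a change of coordinates, the differences $T(\sigma)-T(\sigma')$ generate $\mathbb Z^d$. We call $p(T)$ the *density* of $p$. It is constant along (1.1).

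For $\rho$ in the interior of the convex hull of $T(\Omega)$, let $\pi_\rho$ be the unique probability of the form $\pi_\rho\propto\mu\, e^{\theta\cdot T}$ with density $\rho$. The measure $\pi_\rho\otimes\pi_\rho$ is reversible for $Q$. Write $H$ for relative entropy, and let $\alpha(\rho)$ be the best constant in

$$H(p_t\,|\,\pi_\rho)\le e^{-\alpha(\rho)t}H(p\,|\,\pi_\rho),\qquad t\ge0,\quad p(T)=\rho .$$

Positivity of $\alpha(\rho)$ is the analogue of Cercignani's conjecture. In the recombination model of [9], $\Omega$ is a product space, $T$ records the letter at each site, and $\pi_\rho$ is a product measure.

### 1.2. The particle system

Kac's process on $\Omega^N$ has generator

$$\mathcal L_N=\frac1N\sum_{i<j}(Q_{ij}-1),$$

where $Q_{ij}$ acts on particles $i$ and $j$. It preserves $S_N(\eta)=\sum_iT(\eta_i)$. We call $s\in\mathbb Z^d$ *admissible* if the shell $\{S_N=s\}$ is nonempty. On such a shell the process is reversible for $\gamma=\gamma_{N,s}=\mu^{\otimes N}(\cdot\,|\,S_N=s)$. Set

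$$\mathcal E(f)=-\gamma(f\mathcal L_Nf),\qquad \mathrm{Ent}(F)=\gamma(F\log F)-\gamma(F)\log\gamma(F).$$

Let $\mathbb S$ be the space of functions that are invariant under permutations of the particles. For $b>0$ define

$$\lambda(N,s)=\inf_{f\in\mathbb S}\frac{\mathcal E(f)}{\mathrm{Var}_\gamma(f)},\qquad 
\Lambda_b(N,s)=\inf\Big\{\frac{\mathcal E(f)}{\gamma(f^2)}:\ f\in\mathbb S,\ 0<\gamma(f\ne0)\le e^{-b}\Big\},$$

with $\inf\emptyset=\infty$. The first quantity is the spectral gap. The second, the *small-set gap*, is a value of the spectral profile in the sense of [17]. By Cauchy–Schwarz,

$$\Lambda_{\log2}(N,s)\ge\tfrac12\lambda(N,s).\tag{1.2}$$

Fix an interior density $\rho$ and write $\pi=\pi_\rho$. Let $V$ be the covariance matrix of $T$ under $\pi$, and put

$$\|z\|^2=z\cdot V^{-1}z,\qquad L=\log\frac1{\min_\sigma\pi(\sigma)},\qquad R=1\vee\max_\sigma\|T(\sigma)-\rho\|.$$

Since $\pi(\|T-\rho\|^2)=d$, we have $d\le R^2$. Let $\mathcal B_r=\{\rho':\|\rho'-\rho\|\le r\}$.

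**Definition 1.1.** A pair $(r,N_0)$ with $N_0\in\mathbb N$ is a *window* at $\rho$ if $0<r\le1/(8R)$, $N_0\ge256R^2/r^2$, and for every $N\ge N_0$ all integer points of $N\mathcal B_r$ are admissible.

Windows always exist; see Section 2.1. For spin systems on $\{0,1\}^n$ with $T(\sigma)=\sigma$, admissibility is automatic and one can take $N_0=O(R^4)$. If in addition the one-site conditional probabilities of $\pi$ lie in $[w,1-w]$, then $L\le n\log(1/w)$ and $R^2\le2n^2/w$. In that case all the parameters are polynomial in $n$, although $|\Omega|=2^n$.

From now on a window is fixed. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

### 1.3. Entropy production from the spectral gap

**Theorem 1.2.** *Let $0<\lambda\le1$. Suppose that $\lambda(N,s)\ge\lambda$ whenever $N\ge N_0$ and $s/N\in\mathcal B_r$. Put $K=N_0L+d\log(1/\lambda)$. Then*

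$$\alpha(\rho')\ge\frac{c\,\lambda}{LK},\qquad \rho'\in\mathcal B_{r/4}.\tag{1.3}$$

*Moreover, on every shell with $N\ge N_0$ and $s/N\in\mathcal B_{r/8}$,*

$$\mathrm{Ent}(f^2)\le\frac{CL^2K}{\lambda^2}\,\mathcal E(f),\qquad f\in\mathbb S.\tag{1.4}$$

The usual comparison between the Poincaré and logarithmic Sobolev inequalities loses a factor $\log(1/\gamma_{\min})$, which is of order $N$. In (1.4) the loss does not depend on $N$.

For a fixed system without boundary equilibria, positivity of $\alpha$ is known by compactness [14]. The content of (1.3) is therefore the polynomial bound. The factor $L$ cannot be removed, even for linear chains [5]. We do not claim that the other factors are optimal. For recombinations, the direct arguments of [9, 10] give a better dependence on the number of sites.

The closest earlier results come from quantum property testing [6, 18, 27]. Those papers use a gap on a few copies of a Hilbert space to show that a state which nearly passes a test is close to a state which passes it exactly; see in particular the gradient flow argument of [6, Theorem 3.4]. In the present language, this bounds the Hellinger distance to the set of all stationary measures, without loss in the dimension. It requires a gap on *all* shells of the few-particle system. Our argument is different. It uses only shells near one density, identifies the equilibrium, gives relative entropy, and admits a converse.

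### 1.4. A characterization of nonlinear entropy decay

The bound (1.3) is a special case of the following result. For $b>0$ set

$$K_N=b+N_0L+d\log N.$$

**Theorem 1.3.** *Let $0<\lambda\le 1$, $b>0$ and $\rho'\in\mathcal B_{r/4}$. Consider the condition*

$$\Lambda_b(N,s)\ge\lambda\quad\text{for all $s$ with }s/N\in\mathcal B_r.\tag{1.5}$$

1. *If (1.5) holds for one $N\ge N_0$, then every $p$ of density $\rho'$ satisfies $H(p_t|\pi_{\rho'})\le CLK_N/N$ for $t\ge CNL/\lambda$.*
2. *If in addition $N\lambda\ge CK_N^2$, then $\alpha(\rho')\ge c\lambda/(NL)$.*
3. *If (1.5) holds for all $N\ge N_0$, then*
$$\alpha(\rho')\ge\frac{c\,\lambda}{L\,(b+N_0L+d\log(1/\lambda))}.$$

By part 1, any inverse polynomial gap estimate for the particle system yields polynomial convergence of the nonlinear equation. Part 2 is a finite-size criterion, in the spirit of the criteria for spectral gaps in [21, 7]. The converse is as follows.

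**Theorem 1.4.** *Let $0<\alpha\le1$, and suppose that $\alpha(\rho')\ge\alpha$ for all $\rho'\in\mathcal B_{r/4}$. Put $A=CL(L+\log(1/\alpha))/\alpha$. Then on every shell with $N\ge2$ and $s/N\in\mathcal B_{r/8}$,*

$$\mathrm{Ent}(f^2)\le A\,\mathcal E(f)+CL(A+N_0)\,\gamma(f^2),\qquad f\in\mathbb S.\tag{1.6}$$

*In particular, $\Lambda_b(N,s)\ge1$ for $b=CL(A+N_0)$.*

Since $(r/8,64N_0)$ is again a window, the two theorems show that the following properties are equivalent, up to polynomial changes in the constants and a fixed reduction of the radius:

- exponential entropy decay for (1.1);
- a small-set gap uniform in $N$;
- a small-set gap at one $N$ satisfying the condition of Theorem 1.3(2);
- a logarithmic Sobolev inequality whose constant and defect do not depend on $N$.

The ordinary gap cannot be added to this list. Take $\Omega=\{0,1\}$, $d=0$, and the single collision $(0,0)\leftrightarrow(1,1)$. Equation (1.1) is then an ergodic linear chain, while the particle system conserves the parity of the number of ones.

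For mean-field diffusions, the relation between nonlinear and $N$-particle entropy inequalities is studied in [13, 23, 26]. Our proof of (1.6) uses the idea, due in that setting to Wang [26], of applying the nonlinear inequality to successive conditional laws. Here the conservation laws create an additional error of order $\log N$, which we cancel against the probability of the shell.

**Remark 1.5.** Assume the hypothesis of Theorem 1.4. Start $N\ge N_0$ particles from any symmetric law on a shell with $s/N\in\mathcal B_{r/8}$, and let $\nu_t^{(1)}$ be the law of one particle at time $t$. Then

$$H(\nu^{(1)}_t\,|\,\pi_{s/N})\le2Le^{-4t/A}+\frac{C(LA+N_0L+d\log N)}N.\tag{1.7}$$

Thus a population of polynomial size samples the equilibrium. By contrast, following the trajectory of a general quadratic system is PSPACE-complete [3].

### 1.5. Crossover on subsets of fixed size

Let $\Omega$ be the set of $k$-subsets of $[n]$, where $1\le k\le n-1$, and let $\mu$ be uniform. In a collision, two sets keep their common elements and split the remaining ones uniformly into two equal parts. The conserved quantities are the inclusion probabilities $\rho_i=p(i\in\sigma)$. The equilibrium $\pi_\rho$ is the maximum entropy law with these inclusion probabilities, known as conditional Poisson sampling. The particle system is the Curveball chain on binary matrices with fixed margins.

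**Theorem 1.6.** *If $w\le\rho_i\le1-w$ for all $i$, then $\alpha(\rho)\ge(w/n)^C$.*

The equilibrium is not a product measure, and no weak interaction is assumed. The main input is the gap estimate of Fu, Qin and Wang [16]. Although that estimate is of order $1/N$, the conclusion is exponential convergence.

### 1.6. Organization of the paper

Section 2 collects estimates on equilibria, shells and the dissipation. Theorem 1.3 is proved in Section 3. Section 4 contains the proofs of Theorems 1.4 and 1.2 and of (1.7). Theorem 1.6 is proved in Section 5.

## 2. Equilibria, shells and dissipation

### 2.1. Nearby equilibria

**Lemma 2.1.** *Let $r\le1/(8R)$. Every $\rho'\in\mathcal B_r$ is an interior density, and*

$$|\log(\pi_{\rho'}/\pi)|\le4R\|\rho'-\rho\|\le\tfrac12.\tag{2.1}$$

*The covariance $V_{\rho'}$ of $T$ under $\pi_{\rho'}$ lies between $e^{-1/2}V$ and $e^{1/2}V$. For $\rho',\rho''\in\mathcal B_r$,*

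$$H(\pi_{\rho''}|\pi_{\rho'})\le\|\rho''-\rho'\|^2,\qquad H(\pi_{\rho'}|\pi)\le\tfrac12\|\rho'-\rho\|^2+CR\|\rho'-\rho\|^3.\tag{2.2}$$

*Proof.* Put $\Delta=\rho'-\rho$, which we may assume is nonzero, and $\psi(\theta)=\log\pi(e^{\theta\cdot(T-\rho)})$. Suppose $\theta\cdot V\theta\le t^2$, where $t=2\|\Delta\|$. Then $|\theta\cdot(T-\rho)|\le Rt$. Hence the density of the tilted measure with respect to $\pi$ lies between $e^{-2Rt}$ and $e^{2Rt}$, and $2Rt\le1/2$.

A variance is a minimum of second moments, so the same bounds compare the covariances. Thus $\nabla^2\psi\ge e^{-1/2}V$ on this ellipsoid. On its boundary,

$$\theta\cdot(\nabla\psi(\theta)-\Delta)\ge e^{-1/2}t^2-t\|\Delta\|>0.$$

The convex function $\psi(\theta)-\theta\cdot\Delta$ therefore has a minimizer inside the ellipsoid. The corresponding tilt is $\pi_{\rho'}$, which proves (2.1) and the covariance bounds.

Finally, the function $\rho''\mapsto H(\pi_{\rho''}|\pi_{\rho'})$ vanishes with its gradient at $\rho'$, and its Hessian is $V_{\rho''}^{-1}$. Taylor's formula gives (2.2). For the second inequality we use that the covariance is at least $e^{-4R\|\Delta\|}V$ on the segment from $\rho$ to $\rho'$. ∎

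To see that windows exist, take $s/N\in\mathcal B_r$ and round $N\pi_{s/N}$ to integer counts with sum $N$. The resulting error in $S_N$ is bounded. It can be corrected by a bounded change of the counts that preserves their sum, because the differences of $T$ generate $\mathbb Z^d$. For large $N$ the counts remain nonnegative, by (2.1).

### 2.2. The probability of a shell

**Lemma 2.2.** *For $N\ge N_0$, $\rho'\in\mathcal B_r$ and $s\in\mathbb Z^d$ with $s/N\in\mathcal B_{r/2}$,*

$$-\log\pi_{\rho'}^{\otimes N}(S_N=s)\le C\big(N\|s/N-\rho'\|^2+d\log N+N_0L\big).\tag{2.3}$$

*For all $N$ and $s$,*

$$-\log\pi^{\otimes N}(S_N=s)\ge\tfrac d2\log N-C(d+1)L.\tag{2.4}$$

*Proof.* For (2.3), we generate $N-N_0$ particles one at a time, steering their sum towards $s$. Let $\rho_m=(s-S_m)/(N-m)$. Let $\tau$ be the first $m$ with $\rho_m\notin\mathcal B_r$ or $m=N-N_0$. Draw $\eta_{m+1}$ from $\pi_{\rho_m}$ if $m<\tau$, and from $\pi_{\rho'}$ otherwise. Call the resulting law $\nu$. Since

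$$\rho_{m+1}-\rho_m=\frac{\rho_m-T(\eta_{m+1})}{N-m-1},\tag{2.5}$$

the process $\rho_{m\wedge\tau}$ is a martingale. By Lemma 2.1,

$$\mathbb E\|\rho_{m\wedge\tau}-\rho_0\|^2\le 2d\sum_{j\ge N-m}j^{-2}\le\frac{4d}{N-m}.$$

By Chebyshev's inequality, the event $G=\{\rho_{N-N_0}\in\mathcal B_r\}$ has $\nu(G)\ge1-16d/(N_0r^2)\ge1/2$. Put $\Pi=\pi_{\rho'}^{\otimes(N-N_0)}$. The chain rule and (2.2) give

$$H(\nu|\Pi)\le2N\|\rho_0-\rho'\|^2+8d\log N.$$

The entropy inequality $\nu(G)\log(1/\Pi(G))\le H(\nu|\Pi)+\log2$ now bounds $\Pi(G)$ from below. On $G$, the remainder $s-S_{N-N_0}$ is admissible for $N_0$ particles. The last $N_0$ particles therefore realize it with probability at least $e^{-N_0(L+1/2)}$. This proves (2.3).

For (2.4), view the occupation numbers as independent Poisson variables of means $N\pi(\sigma)$, conditioned to have sum $N$. The conditioning event has probability at least $c/\sqrt N$. Choose $d+1$ states whose values of $T$ are affinely independent. Given all the other occupation numbers, the two constraints determine these $d+1$. A Poisson variable of mean $x$ has no atom larger than $x^{-1/2}$. Hence

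$$\pi^{\otimes N}(S_N=s)\le C\sqrt N\,(Ne^{-L})^{-(d+1)/2}.\qquad∎$$

### 2.3. The Hellinger dissipation

For probabilities $p,q$ let $\delta(p,q)^2=\sum(\sqrt p-\sqrt q)^2$. This quantity is jointly convex and is at most $H(p|q)$. It also satisfies $\delta(p\otimes p,q\otimes q)^2\le2\delta(p,q)^2$. The elementary bound $x\log x-x+1\le C(1+\log_+x)(\sqrt x-1)^2$, together with (2.1), gives

$$H(p|\pi_{\rho'})\le CL\,\delta(p,\pi_{\rho'})^2,\qquad \rho'\in\mathcal B_r.\tag{2.6}$$

For a nonnegative measure $w$ on $\Omega^2$, define

$$J(w)=\frac12\sum_{x,y\in\Omega^2}\Big(\sqrt{w(x)Q(x,y)}-\sqrt{w(y)Q(y,x)}\Big)^2,\qquad e(p)=J(p\otimes p).$$

The functional $J$ is homogeneous of degree one. It is subadditive, by concavity of the geometric mean.

Let $\mathcal D$ be the Dirichlet form of $Q$ in $L^2(\pi_{\rho'}^{\otimes2})$. Then $J(w)=\mathcal D\big(\sqrt{w/\pi_{\rho'}^{\otimes2}}\big)$ and $\mathcal D(g)\le2\|g\|_2^2$. Consequently, for probabilities $w,w'$,

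$$J(w)\le2J(w')+4\delta(w,w')^2.\tag{2.7}$$

For a symmetric probability $\nu=F\gamma$ on a shell, reversibility gives

$$\mathcal E(\sqrt F)=\frac{N-1}2\sum_{\xi\in\Omega^{N-2}}J\big(\nu(\cdot,\cdot,\xi)\big).\tag{2.8}$$

For positive $p$ and $f=p/\pi_{\rho'}$, differentiation gives the H-theorem [10, Proposition 2.1]:

$$D(p):=-\frac d{dt}H(p_t|\pi_{\rho'})\Big|_{t=0}=\tfrac12\,\mathcal D\big(f\otimes f,\log(f\otimes f)\big).$$

We have $4\le(x-y)\log(x/y)/(\sqrt x-\sqrt y)^2\le4+|\log(x/y)|$, and therefore

$$2e(p)\le D(p)\le\Big(2+\log\frac{\max f}{\min f}\Big)e(p).\tag{2.9}$$

The flow preserves positivity and depends continuously on $p$. Replacing $p$ by $(1-\varepsilon)p+\varepsilon\pi_{\rho'}$ and letting $\varepsilon\to0$, we see that decay estimates need only be proved for positive data. In particular, the inequality

$$H(p|\pi_{\rho'})\le A\,e(p)\quad\text{for all $p$ of density }\rho'\tag{2.10}$$

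implies $\alpha(\rho')\ge2/A$.

## 3. From the particle system to the nonlinear equation

Throughout this section $\rho'\in\mathcal B_{r/4}$, $\pi'=\pi_{\rho'}$, and $\delta(p)=\delta(p,\pi')$. The norm $\|\cdot\|_2$ is that of $L^2(\pi')$.

### 3.1. The square root of a chaotic density

**Proposition 3.1.** *There is an absolute constant $C_1\ge4$ with the following property. Suppose that (1.5) holds for some $N\ge N_0$. If $\|p(T)-\rho'\|\le R/\sqrt N$ and $N\delta(p)^2\ge C_1K_N$, then*

$$e(p)\ge\frac\lambda{3N}.$$

*Proof.* Let $P=p^{\otimes N}$, $\Pi=\pi'^{\otimes N}$ and $F=P/\Pi$. Set $a=\sum\sqrt{p\pi'}=1-\delta(p)^2/2$, so that $\Pi(\sqrt F)=a^N$. Define

$$t=\frac{a^{-N}}{16},\qquad f=(\sqrt F-t)_+\in\mathbb S.$$

Then

$$P(\sqrt F\le2t)\le2t\,\Pi(\sqrt F)=\tfrac18,\qquad \Pi(f\neq0)\le\frac{a^N}t\le16e^{-N\delta(p)^2}.\tag{3.1}$$

Let $G$ be the set of $s\in\mathbb Z^d$ with $\|s/N-\rho'\|\le4R/\sqrt N$. By the definition of a window, $s/N\in\mathcal B_{r/2}$ for $s\in G$. Under $P$, the mean square of $\|S_N/N-p(T)\|$ is at most $R^2/N$. Hence $P(S_N\notin G)\le1/9$. Since $f^2\ge F/4$ on $\{\sqrt F>2t\}$,

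$$\Pi(f^2\mathbf 1_{S_N\in G})\ge\tfrac14\big(1-\tfrac18-\tfrac19\big)\ge\tfrac3{16}.$$

For $s\in G$, (2.3) gives $\Pi(S_N=s)\ge e^{-C(N_0L+d\log N)}$. Since $\gamma_{N,s}=\Pi(\cdot|S_N=s)$, it follows from (3.1) that $\gamma_{N,s}(f\ne0)\le e^{-b}$ when $C_1$ is large enough.

We may therefore apply (1.5) to $f$ on each of these shells. Write $\mathcal E_s$ for the Dirichlet form on the shell $s$. Truncation decreases the Dirichlet form, so (2.8) gives

$$\frac{3\lambda}{16}\le\sum_{s\in G}\Pi(S_N=s)\,\mathcal E_s(f)\le\sum_s\Pi(S_N=s)\,\mathcal E_s(\sqrt F)=\frac{N-1}2\,e(p).\qquad∎$$

### 3.2. The linearized dissipation

Let $\mathcal K$ be the span of $1$ and the coordinates of $T$. Lemma 2.1 gives $\|g\|_\infty\le3R\|g\|_2$ for $g\in\mathcal K$. Define

$$q(u)=\mathcal D(u\otimes1+1\otimes u)^{1/2},\qquad \ell=\inf\{q(u)^2:\ u\perp\mathcal K,\ \|u\|_2=1\}.$$

The seminorm $q$ vanishes on $\mathcal K$. If $\mathcal K$ contains all functions, then $\pi'$ is the only probability of density $\rho'$ and there is nothing to prove. We exclude this case.

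Expanding $(1+u)\otimes(1+u)$ and using $\mathcal D(u\otimes u)\le2\|u\|_2^4$, we get

$$\Big|\mathcal D\big((1+u)\otimes(1+u)\big)^{1/2}-q(u)\Big|\le\sqrt2\,\|u\|_2^2.\tag{3.2}$$

No supremum norm appears in (3.2). For this reason, polynomially many particles will suffice.

**Lemma 3.2.** *If $p$ has density $\rho'$ and $\delta(p)^2\le\min\{\ell/16,\,1/(9R^2)\}$, then $e(p)\ge\ell\,\delta(p)^2/4$.*

*Proof.* Put $u=\sqrt{p/\pi'}-1$ and $\delta=\delta(p)=\|u\|_2$. For $g\in\mathcal K$, the identity $p(g)=\pi'(g)$ reads $2\pi'(ug)=-\pi'(u^2g)$. The projection of $u$ on $\mathcal K$ therefore has norm at most $\frac32R\delta^2\le\delta/2$. Hence $q(u)\ge\frac{\sqrt3}2\sqrt\ell\,\delta$. By (3.2),

$$\sqrt{e(p)}\ge\tfrac{\sqrt3}2\sqrt\ell\,\delta-\sqrt2\,\delta^2\ge\tfrac12\sqrt\ell\,\delta.\qquad∎$$

**Lemma 3.3.** *There is an absolute constant $C_2$ with the following property. Suppose that (1.5) holds for some $N\ge N_0$ with $N\lambda\ge C_2K_N^2$. Then, for every $p$ of density $\rho'$,*

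$$\delta(p)^2\le\frac{C_1K_N}N\quad\Longrightarrow\quad e(p)\ge\frac{c\,\lambda}{K_N}\,\delta(p)^2.\tag{3.3}$$

*Proof.* We first bound $\ell$ from below. Take $u\perp\mathcal K$ with $\|u\|_2=1$. Changing its sign if necessary, assume $\|u_+\|_2^2\ge1/2$. Set

$$t^2=\frac{4C_1K_N}N,\qquad \varphi=\frac{1+tu}{\sqrt{1+t^2}},\qquad \tilde p=\varphi^2\pi'.$$

Then $\tilde p$ is a probability. For $C_2$ large we have $t\le2/5$ and $2t^2\le N^{-1/2}$. Since $u\perp\mathcal K$,

$$\|\tilde p(T)-\rho'\|\le t^2\max\|T-\rho'\|\le2Rt^2\le R/\sqrt N.$$

Restricting to the set $\{u>0\}$ shows that $\||1+tu|-1\|_2\ge t/\sqrt2$. The normalization changes this norm by at most $t^2/2$. Thus $\delta(\tilde p)=\||\varphi|-1\|_2\ge t/2$, and Proposition 3.1 applies to $\tilde p$.

Taking absolute values decreases $\mathcal D$, so (3.2) gives

$$\sqrt{\lambda/(3N)}\le\sqrt{e(\tilde p)}\le\mathcal D(\varphi\otimes\varphi)^{1/2}\le t\,q(u)+\sqrt2\,t^2.$$

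If $C_2\ge384C_1^2$, the last term is at most half of the left side. Therefore $\ell\ge\lambda/(48C_1K_N)$.

Since $K_N\ge R^2$, a large enough $C_2$ also ensures that

$$C_1K_N/N\le\min\{\ell/16,\,1/(9R^2)\}.$$

Lemma 3.2 now gives (3.3). ∎

### 3.3. Proof of Theorem 1.3

For part 1, suppose that $H(p_t|\pi')\ge CLK_N/N$. By (2.6), Proposition 3.1 applies to $p_t$. By (2.9), the entropy is then decreasing at rate at least $2\lambda/(3N)$. The initial entropy is at most $2L$, so this can last for a time at most $3NL/\lambda$. The claim follows because the entropy is nonincreasing.

For part 2, we combine Proposition 3.1 with (3.3). Since $\delta(p)^2\le2$ and $K_N\le N$, we obtain $e(p)\ge c\lambda\delta(p)^2/N$ for every $p$ of density $\rho'$. By (2.6), inequality (2.10) holds with $A=CNL/\lambda$.

For part 3, put $K=b+N_0L+d\log(1/\lambda)$ and $N_1=\lceil C_3K^2/\lambda\rceil$. We have $d^2\le N_0\le2K$, and so $d\log K\le CK$. It follows that $K_{N_1}\le C(\log C_3)K$. We can thus fix an absolute constant $C_3$ for which $N_1\ge N_0$ and $N_1\lambda\ge C_2K_{N_1}^2$.

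If $\delta(p)^2\le C_1K_{N_1}/N_1$, we use (3.3). Otherwise the integer $N=\lceil C_1K_{N_1}/\delta(p)^2\rceil$ lies in $[N_0,N_1]$, and we use Proposition 3.1 with this $N$. In both cases $e(p)\ge c\lambda\delta(p)^2/K$. By (2.6),

$$H(p|\pi')\le\frac{CLK}\lambda\,e(p)\qquad\text{for all $p$ of density }\rho'.\tag{3.4}$$

This completes the proof. ∎

## 4. From the nonlinear equation to the particle system

### 4.1. A defective logarithmic Sobolev inequality

The next statement does not use the admissibility condition in Definition 1.1.

**Proposition 4.1.** *Let $0<r\le1/(8R)$, and suppose that (2.10) holds with constant $A$ for all $\rho'\in\mathcal B_r$. If $N\ge2$ and $s=N\rho$ is admissible, then every symmetric probability density $F$ with respect to $\gamma_{N,s}$ satisfies*

$$\mathrm{Ent}(F)\le8A\,\mathcal E(\sqrt F)+CL\,(A+R^2/r^2).$$

*Proof.* Sample $\eta$ from $\nu=F\gamma$. For $0\le m<N$, let $p^{m}$ be the conditional law of $\eta_{m+1}$ given $\eta_1,\dots,\eta_m$, and put $h_m=\mathbb E\,H(p^m|\pi)\le L$. The chain rule gives

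$$\mathcal H:=H(\nu|\pi^{\otimes N})=\sum_{m=0}^{N-1}h_m=\mathrm{Ent}(F)-\log\pi^{\otimes N}(S_N=s).\tag{4.1}$$

By symmetry, $p^m$ has density $\rho_m=(s-S_m)/(N-m)$.

We begin with the dissipation of the conditional laws. For $m\le N-2$, let $w^m$ be the conditional law of $(\eta_{m+1},\eta_{m+2})$ given the first $m$ particles. Both of its marginals equal $p^m$. Computing $\mathbb E\,H(w^m|\pi\otimes\pi)$ in two ways, we find

$$\mathbb E\,H(w^m|p^m\otimes p^m)=h_{m+1}-h_m.$$

This is the telescoping identity used in correlation rounding [25]. It shows in particular that $h_m$ is nondecreasing.

By (2.8), symmetry and the subadditivity of $J$, we have $\mathbb E\,J(w^m)\le2\mathcal E(\sqrt F)/(N-1)$. Therefore (2.7) gives

$$\sum_{m=0}^{N-2}\mathbb E\,e(p^m)\le4\,\mathcal E(\sqrt F)+4L.\tag{4.2}$$

Next we control the fluctuations of the density. Write $M=N-m$, $\Delta_m=\rho_m-\rho$ and $v=p^0(\|T-\rho\|^2)$. The vectors $T(\eta_i)-\rho$ are exchangeable and sum to zero. Their mutual inner products thus have nonpositive mean, which yields

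$$\mathbb E\|\Delta_m\|^2\le v/M.$$

By (2.5), $\Delta_m$ is a martingale started at zero, with increments of norm at most $2R/(N-m-1)$. Burkholder's inequality in Hilbert space gives

$$\mathbb E\|\Delta_m\|^4\le CR^4/M^2.$$

On the event $\|\Delta_m\|\le r$, the function $\log(\pi_{\rho_m}/\pi)$ is affine in $T$, so

$$H(p^m|\pi)=H(p^m|\pi_{\rho_m})+H(\pi_{\rho_m}|\pi).$$

We bound the two terms by (2.10) and (2.2). On the complementary event we use $H(p^m|\pi)\le L$. We obtain

$$h_m\le A\,\mathbb E\,e(p^m)+\frac v{2M}+\frac{CR^4}{M^{3/2}}+L\min\Big\{1,\frac{CR^4}{r^4M^2}\Big\}.$$

Now sum over $m\le N-2$, and use (4.2), $h_{N-1}\le L$ and $R^4\le R^2/r^2$. The result is

$$\mathcal H\le X+\tfrac v2\log N,\qquad X:=4A\,\mathcal E(\sqrt F)+CL(A+R^2/r^2).\tag{4.3}$$

It remains to cancel the logarithm. Since $\pi(\|T-\rho\|^2)=d$ and $h_0\le\mathcal H/N$, Pinsker's inequality gives

$$v\le d+R^2\sqrt{\mathcal H/N}.$$

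Set $Y=\mathcal H-\frac d2\log N$. Then (4.3) implies

$$Y\le X+\frac{R^2\log N}{2\sqrt N}\sqrt{Y_++d\log N}\le X+CR^2\sqrt{Y_+}+CR^2\sqrt d\le X+\tfrac12Y_++CR^4.$$

Hence $Y\le2X+CR^4$. Finally, (4.1) and (2.4) give $\mathrm{Ent}(F)\le Y+C(d+1)L$, which proves the proposition. ∎

We return to the fixed window.

**Corollary 4.2.** *Suppose that (2.10) holds with constant $A$ for all $\rho'\in\mathcal B_{r/4}$. Then on every shell with $N\ge2$ and $s/N\in\mathcal B_{r/8}$,*

$$\mathrm{Ent}(f^2)\le8A\,\mathcal E(f)+CL(A+N_0)\,\gamma(f^2),\qquad f\in\mathbb S.\tag{4.4}$$

*Proof.* We take $s/N$ as the base point in place of $\rho$. By Lemma 2.1, the new parameters are at most $L+1/2$ and $2R$, and the new norm is within a factor $e^{1/4}$ of the old one. The new ball of radius $r/16$ is therefore contained in $\mathcal B_{r/4}$. Apply Proposition 4.1 with this radius to $F=f^2/\gamma(f^2)$, and use $\mathcal E(|f|)\le\mathcal E(f)$ and $R^2/r^2\le N_0$. ∎

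### 4.2. Proof of Theorem 1.4

We first derive (2.10) from the hypothesis. Let $p$ have density $\rho'\in\mathcal B_{r/4}$, and write $\delta=\delta(p,\pi_{\rho'})$. For $\varepsilon\le1/4$, put $\tilde p=(1-\varepsilon)p+\varepsilon\pi_{\rho'}$.

By convexity, $\delta(\tilde p,p)^2\le\varepsilon\delta^2$. The triangle inequality then gives $H(\tilde p|\pi_{\rho'})\ge\delta^2/4$, and (2.7) gives $e(\tilde p)\le2e(p)+8\varepsilon\delta^2$. Moreover $\varepsilon\le\tilde p/\pi_{\rho'}\le e^{L+1/2}$.

Differentiating the assumed decay at time zero and using (2.9), we get

$$\tfrac14\alpha\delta^2\le D(\tilde p)\le\big(3+L+\log(1/\varepsilon)\big)\big(2e(p)+8\varepsilon\delta^2\big).$$

Choose $\varepsilon=c(\alpha/L)^2$ with $c$ small. The term containing $\varepsilon\delta^2$ is then absorbed by the left side, and

$$e(p)\ge\frac{c\,\alpha\,\delta^2}{L+\log(1/\alpha)}.$$

By (2.6), inequality (2.10) holds with constant $CL(L+\log(1/\alpha))/\alpha$. Corollary 4.2 now gives (1.6).

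If $\gamma(f\ne0)\le e^{-b}$, Jensen's inequality yields $\mathrm{Ent}(f^2)\ge b\,\gamma(f^2)$. So (1.6) implies $\Lambda_b\ge1$ as soon as $b$ exceeds the sum of its two coefficients. ∎

To prove (1.7), let $F_t$ be the density of the law of the process with respect to $\gamma$, and let $B=CL(A+N_0)$. By (1.6),

$$\frac d{dt}\mathrm{Ent}(F_t)\le-4\mathcal E(\sqrt{F_t})\le-\frac4A\big(\mathrm{Ent}(F_t)-B\big).$$

Also $\mathrm{Ent}(F_0)\le2NL$. Superadditivity of relative entropy with respect to a product measure gives

$$NH(\nu_t^{(1)}|\pi_{s/N})\le\mathrm{Ent}(F_t)-\log\pi_{s/N}^{\otimes N}(S_N=s).$$

We conclude by (2.3).

### 4.3. Proof of Theorem 1.2

By (1.2), condition (1.5) holds for all $N\ge N_0$, with $b=\log2$ and with $\lambda/2$ in place of $\lambda$. Thus (1.3) follows from Theorem 1.3(3).

Moreover, (3.4) gives (2.10) on $\mathcal B_{r/4}$ with $A=CLK/\lambda\ge N_0$. Rothaus' lemma [4, Lemma 5.1.4] states that

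$$\mathrm{Ent}(f^2)\le\mathrm{Ent}\big((f-\gamma(f))^2\big)+2\mathrm{Var}_\gamma(f).$$

Apply (4.4) to $f-\gamma(f)$, and then the assumed Poincaré inequality. We get

$$\mathrm{Ent}(f^2)\le\Big(8A+\frac{CLA}\lambda\Big)\mathcal E(f),$$

which is (1.4). ∎

## 5. Crossover on subsets of fixed size

We use two results from the literature.

- On binary matrices with $N\ge2$ rows and any feasible margins, consider the chain that resamples a uniformly chosen pair of rows given the others. Its gap is at least $\binom N2^{-1}$ [16, Sections 4 and 5]. In our normalization, $\lambda(N,s)\ge1/N$.
- For $\pi(\sigma)\propto\prod_{i\in\sigma}z_i$ on $k$-subsets, consider the chain that deletes a uniform element and resamples it from its conditional law. Its gap is at least $1/k$ [2].

### 5.1. The parameters

Take $T(\sigma)=(\mathbf 1_{i\in\sigma})_{i<n}$, so that $d=n-1$ and $\pi(\sigma)\propto\prod_{i\in\sigma}z_i$ for some positive weights $z_i$. Any column sums in $\{0,\dots,N\}$ with total $Nk$ are admissible: place the ones column by column, running cyclically through the rows.

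For each $\sigma$ we can write $\rho=wT(\sigma)+(1-w)\tilde\rho$, with $\tilde\rho$ in the convex hull of $T(\Omega)$. The function $-\log\pi$ is nonnegative and affine in $T$, and its mean under $\pi$ is at most $n\log2$. Therefore $L\le n/w$.

Newton's inequalities for elementary symmetric polynomials show that the events $\{i\in\sigma\}$ and $\{j\in\sigma\}$ are negatively correlated. Thus

$$x_{ij}:=\pi(i\in\sigma,\ j\notin\sigma)\ge w^2,\qquad z_i/z_j=x_{ij}/x_{ji}\in[w^2,w^{-2}].\tag{5.1}$$

Conditioning on $\sigma\setminus\{i,j\}$ gives, for $\theta\in\mathbb R^n$,

$$\mathrm{Var}_\pi\Big(\sum_{l\in\sigma}\theta_l\Big)\ge\frac{x_{ij}x_{ji}}{x_{ij}+x_{ji}}(\theta_i-\theta_j)^2\ge\frac{w^2}2(\theta_i-\theta_j)^2.$$

The sum $\sum_{l\in\sigma}\theta_l$ differs from its mean by at most $\frac n2\max_{i,j}|\theta_i-\theta_j|$. Hence $R\le n/w$, and there is a window with $N_0\le C(n/w)^4$.

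### 5.2. The linearized gap

**Lemma 5.1.** *At the density $\rho$, one has $\ell\ge c\,w^8/n^2$.*

*Proof.* Fix $u\perp\mathcal K$ and write $q=q(u)$. Here $q^2$ is the expected conditional variance of $u(\sigma)+u(\sigma')$ under $\pi\otimes\pi$, given $\sigma\cap\sigma'$ and $\sigma\cup\sigma'$.

Let $\nu_{ij}=\nu_{ji}$ be the law of $\sigma\setminus\{i\}$ given that $i\in\sigma$ and $j\notin\sigma$. Set

$$g_{ij}(\xi)=u(\xi\cup j)-u(\xi\cup i),\qquad c_{ij}=\nu_{ij}(g_{ij})=-c_{ji}.$$

When $i$ and $j$ lie in opposite parts of $\sigma\triangle\sigma'$, exchange them. This defines a measure-preserving involution that fixes $\sigma\cap\sigma'$ and $\sigma\cup\sigma'$. The mean square change of $u(\sigma)+u(\sigma')$ is therefore at most $4q^2$. It equals $4x_{ij}x_{ji}\mathrm{Var}_{\nu_{ij}}(g_{ij})$, so

$$\mathrm{Var}_{\nu_{ij}}(g_{ij})\le q^2/w^4.\tag{5.2}$$

Now take distinct $i,j,l$. For some $m\in\{1,2\}$, the set $\sigma$ contains exactly $m$ of them with probability at least $w^2/2$. By (5.1), each of the three corresponding patterns has probability at least $w^4/6$. Let $\xi$ have the law of $\sigma\setminus\{i,j,l\}$ given this value of $m$. For $m=1$ and $m=2$ respectively, we have

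$$g_{ij}(\xi)+g_{jl}(\xi)+g_{li}(\xi)=0,\qquad g_{ij}(\xi\cup l)+g_{jl}(\xi\cup i)+g_{li}(\xi\cup j)=0.$$

In the relevant identity, the argument of $g_{ij}$ has law $\nu_{ij}$ conditioned on an event of probability at least $w^4/6$. The same holds for the other two terms. Taking expectations and using (5.2), we get

$$|c_{ij}+c_{jl}+c_{li}|\le Cq/w^4.$$

Define $\bar u(\sigma)=u(\sigma)-\sum_{j\in\sigma}c_{1j}$, with $c_{11}=0$. The last two bounds give

$$\nu_{ij}\big[(\bar u(\xi\cup j)-\bar u(\xi\cup i))^2\big]\le Cq^2/w^8\qquad\text{for all }i\ne j.$$

The Dirichlet form at $\bar u$ of the chain from [2] is at most $1/(2k)$ times the sum of the left sides over $i\neq j$. Since $u\perp\mathcal K$ and $u-\bar u\in\mathcal K$, its gap estimate yields

$$\|u\|_2^2\le\mathrm{Var}_\pi(\bar u)\le Cn^2q^2/w^8.\qquad∎$$

### 5.3. Proof of Theorem 1.6

Take $b=\log2$. By Section 5.1 and Lemma 5.1, there is an integer $N$ with $N_0\le N\le(n/w)^C$ such that

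$$C_1K_N/N\le\min\{\ell/16,\,1/(9R^2)\}.$$

By [16] and (1.2), condition (1.5) holds at this $N$ with $\lambda=1/(2N)$.

Every $p$ of density $\rho$ is covered by Lemma 3.2 or by Proposition 3.1. Therefore

$$e(p)\ge\min\Big\{\frac\ell4\,\delta(p,\pi)^2,\ \frac1{6N^2}\Big\}\ge(w/n)^C\,\delta(p,\pi)^2.$$

The theorem follows from (2.6) and (2.10). ∎
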